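\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\M}{{\mathcal M}}

\title{On an invariant of order three for Morse knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mostovoy and Stanford used the Kontsevich integral to show that a
Vassiliev invariant of order 3 tells apart two Morse knots with one
maximum, both isotopic to the figure eight knot. We give an elementary
proof. The invariant is the corner entry of a product of $4\times 4$
unitriangular matrices, and it takes integer values.

\medskip

\noindent {\em Keywords}: Morse knots, Vassiliev invariants, Magnus expansion.
\end{abstract}

\maketitle

\section*{Introduction}

An isotopy between two Morse knots may have to create new critical
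points of the height function, even if both knots have the same number
of them. The main result of J.~Mostovoy and T.~Stanford in \cite{MS} is
that Vassiliev invariants can detect this: on long Morse knots with one
maximum there is an invariant of order 3 which takes different values
on two representatives of the figure eight knot.

Their proof, the only earlier one we know of, goes through chord
diagrams. They introduce an algebra of Morse chord diagrams, show with
the Kontsevich integral \cite{Kontsevich} that its graded dual consists
of Vassiliev invariants, and calculate the relevant part of the algebra
in degree 3. This separates two singular knots, whose resolutions are
then compared. Most of the work lies in the convergence, invariance and
universality of the integral.

Here we write the invariant down instead. A horizontal plane between the
maximum and the minimum cuts the knot in three points, and the shape of
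this triangle traces a path in the twice punctured plane. We assign a
matrix to each puncture, multiply the matrices along the path and take
one entry of the product. No integrals, chord diagrams or Markov-type
theorems are needed. The only fact about knots that the proof borrows is
the classical symmetry of the figure eight knot.

The ingredients are not new. The description of Morse knots with one
maximum by double cosets in a free group appears in \cite{MS}, where it
is deduced from the Markov theorem of \cite{MoSt} and used to tell a knot
from its mirror image. Both papers also view knot invariants as braid
invariants fixed by a two-sided action. Recording a three-strand braid by
a cross ratio is classical; see, for instance, \cite{Joricke}. Our bound
on the order is the augmentation ideal argument which goes back to
Stanford \cite{Stanford} and is explained in \cite{MoWi}. The matrices
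compute one coefficient of the Magnus expansion \cite{Magnus}. This
expansion was used in place of the Kontsevich integral for pure braids by
Mostovoy and Willerton \cite{MoWi}, and was applied by Duzhin
\cite{Duzhin} to the Conway polynomial of two-bridge knots. Our
observation is that suitable Magnus coefficients are, with no correction,
invariants of Morse knots, and that this can be checked on the knot itself.

Section 1 constructs the path and the two figure eight knots, and section
2 proves the theorem. Section 3 is a supplement, on which the proof does
not depend; it treats invariants of all orders in the same way. The other
results of \cite{MS}, which involve knots with several maxima, are not
discussed.

\section{Morse knots with one maximum}

We use the conventions of \cite{MS}. Write $\R^3=\C\times\R$, the second
factor being the height. A {\em long knot} is a smooth embedding
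$\R\to\R^3$ whose velocity tends to $(0,0,-1)$ at both ends. It is a
{\em Morse knot} if its height function has finitely many critical points
and none of them is degenerate. {\em Morse equivalence} is deformation
within this class, and $\M_1$ is the set of equivalence classes of knots
with one maximum, and hence one minimum.

\subsection{Morse knots as paths.}
The critical points cut such a knot $K$ into three monotone strands. The
first descends from $+\infty$ to the minimum, the second climbs to the
maximum, and the third descends to $-\infty$. Let $h_0>h_1$ be the heights
of the maximum and the minimum. For $0\leqslant s\leqslant 1$ let
$z_i(s)\in\C$ be the position of the $i$th strand at the height
$(1-s)h_0+sh_1$. The first and third strands are disjoint, so
\[ w(s)=\frac{z_2(s)-z_3(s)}{z_1(s)-z_3(s)} \]
is continuous on the closed interval $[0,1]$. We have $w(0)=0$ and
$w(1)=1$, and all other values lie in $X=\C\setminus\{0,1\}$.

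The group $F=\pi_1(X,1/2)$ is freely generated by the counterclockwise
circles $a$ and $b$ of radius $1/2$ centred at $0$ and $1$ respectively.
Put
\[ X_0=\{z\in X : \operatorname{Re} z<1\},\qquad
   X_1=\{z\in X : \operatorname{Re} z>0\}. \]
These are once punctured half-planes. A based loop in $X_0$ represents a
power of $a$, and a based loop in $X_1$ represents a power of $b$.

Choose $0<\alpha<\beta<1$ so that
\begin{equation}\label{eq:ends}
w((0,\alpha])\subset X_0,\qquad w([\beta,1))\subset X_1 .
\end{equation}
Go from $1/2$ to $w(\alpha)$ inside $X_0$, follow $w$ to $w(\beta)$, and
return to $1/2$ inside $X_1$. We call the resulting element $g\in F$ a
{\em word of} $K$.

\begin{lemma}\label{lemma:word}
If $g$ and $g'$ are words of Morse equivalent knots, then $g'=a^igb^j$
for some integers $i$ and $j$.
\end{lemma}

\begin{proof}
For a fixed knot, a different choice of $\alpha$, $\beta$ and the two
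connecting paths multiplies $g$ on the left by a loop in $X_0$ and on the
right by a loop in $X_1$.

Now let $K_u$, $0\leqslant u\leqslant 1$, be a Morse equivalence. The two
critical points are non-degenerate, so they depend continuously on $u$.
The height is strictly monotone on each strand, so the $z_i$, and with
them $w$, are continuous in $(u,s)\in[0,1]^2$. By compactness, one pair
$\alpha,\beta$ satisfies (\ref{eq:ends}) for all $u$. Thus
$w|_{[\alpha,\beta]}$ undergoes a homotopy in $X$ during which its ends
stay in $X_0$ and $X_1$ respectively. Prolonging the connecting paths by
the tracks of these ends, we see that a word of $K_0$ is also a word of
$K_1$.
\end{proof}

\subsection{Two figure eight knots.}\label{sec:eight}
Given $g\in F$, take the pure braid whose first and third strands are
vertical, over $1$ and $0$ respectively, and whose second strand, read
from the top, follows the loop $g$. Join the second strand to the third
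by a cap at the top and to the first by a cup at the bottom, both lying
over the real axis. Extend the two free ends to infinity. This is the
short-circuit closure of \cite{MoSt}; we denote it by $K(g)$. At the
levels of the cap and the cup $w$ stays in $[0,1]$, so $g$ is a word of
$K(g)$.

Project along the imaginary axis. Each letter of $g$ then appears as a
full twist of two neighbouring strands, with two crossings. Switching one
of these crossings deletes the letter.

Number the four crossings of $K(ba^{-1})$ from the top. Seen from the side
$\operatorname{Im} z>0$, the knot passes over (O) and under (U) them in
the order
\[ {\rm O}1,\ {\rm U}2,\ {\rm O}4,\ {\rm U}3,\
   {\rm O}2,\ {\rm U}1,\ {\rm O}3,\ {\rm U}4 . \]
This is the usual alternating diagram of the figure eight knot. Complex
conjugation takes $K(ba^{-1})$ to its mirror image $K(b^{-1}a)$. The
isotopy class of the figure eight knot is unchanged by reflection and by
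reversal of orientation \cite[Chapter 1]{CDM}. Hence $K(ba^{-1})$ and
$K(b^{-1}a)$ are isotopic oriented long knots.

\section{An invariant of order three}

A {\em singular} Morse knot is allowed to have finitely many transversal
double points. We may assume that they avoid the critical points, since a
small perturbation achieves this without changing the classes of the
resolutions. A function on $\M_1$ is evaluated on a knot with $r$ double
points by summing its values over the $2^r$ resolutions, with a factor
$-1$ for each double point resolved negatively. The function is a
{\em Vassiliev invariant of order at most} $k$ if this sum vanishes
whenever $r>k$.

Since $F$ is free, there is a homomorphism $\rho$ from $F$ to the group of
upper unitriangular integer matrices with
\[
\rho(a)=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&0&1&1\\0&0&0&1\end{pmatrix},
\qquad
\rho(b)=\begin{pmatrix}1&1&0&0\\0&1&1&0\\0&0&1&0\\0&0&0&1\end{pmatrix}.
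\]
The following is the result of Mostovoy and Stanford, with the invariant
made explicit.

\begin{theorem}\label{thm:main}
Let $v(K)$ be the top right entry of $\rho(g)$, where $g$ is any word of
$K$. Then $v:\M_1\to\Z$ is a Vassiliev invariant of order exactly $3$. It
takes the values $0$ and $1$ on the isotopic figure eight knots
$K(ba^{-1})$ and $K(b^{-1}a)$ respectively.
\end{theorem}

\begin{proof}
Left multiplication by $\rho(a)$ does not change the first row of a
matrix, and right multiplication by $\rho(b)$ does not change the last
column. So $v$ is well defined on $\M_1$ by Lemma~\ref{lemma:word}.

For all integers $p$ and $q$, the first row of $\rho(b)^p$ is
$(1,\,p,\,p(p-1)/2,\,0)$ and the last column of $\rho(a)^q$ is
$(0,0,q,1)^T$. Therefore
\begin{equation}\label{eq:value}
v(K(b^pa^q))=\frac{p(p-1)}{2}\,q ,
\end{equation}
which gives the two stated values.

Consider a singular knot with $r\geqslant 4$ double points. They lie
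strictly between the critical levels. Their heights are distinct, because
there are only three strands. We can therefore resolve them by small
horizontal pushes inside $r$ thin disjoint horizontal layers. Choose
\[ 0<\alpha=s_0<s_1<\dots<s_r=\beta<1 \]
so that (\ref{eq:ends}) holds and the $i$th layer lies strictly between
the levels $s_{i-1}$ and $s_i$. The points $w(s_i)$ are the same for all
resolutions. Join each of them to $1/2$ by a fixed path in $X$, taking the
first path in $X_0$ and the last in $X_1$. These paths close
$w|_{[s_{i-1},s_i]}$ to an element $g_{i,\pm}\in F$ which depends only on
the sign chosen at the $i$th double point. The resolution with signs
$e_1,\dots,e_r$ has the word $g_{1,e_1}\cdots g_{r,e_r}$. Hence the value
of $v$ on the singular knot is the top right entry of
\begin{equation}\label{eq:product}
\bigl(\rho(g_{1,+})-\rho(g_{1,-})\bigr)\cdots
\bigl(\rho(g_{r,+})-\rho(g_{r,-})\bigr).
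\end{equation}
This is a product of at least four strictly upper triangular $4\times4$
matrices, so it is zero. Thus $v$ has order at most 3.

Finally, turn one crossing in each of the three full twists of $K(b^2a)$
into a double point. The resolutions are obtained by deleting letters from
$bba$. By (\ref{eq:value}), $v$ equals $1$ if nothing is deleted and $0$
otherwise. So $v=\pm1$ on this singular knot, and the order is exactly 3.
\end{proof}

\begin{remark}
The two figure eight knots are also reverses of each other, which is how
they arise in section 2 of \cite{MS}. Indeed, the rotation
$(z,h)\mapsto(1-\bar z,-h)$ followed by the change of orientation takes
$K(b^pa^q)$ to $K(b^qa^p)$.
\end{remark}

\section{Invariants of higher order}

The Magnus expansion is the ring homomorphism from $\Z F$ to integer power
series in non-commuting variables $A,B$ given by $a\mapsto 1+A$ and
$b\mapsto 1+B$. Call a monomial $m$ {\em admissible} if $m=1$, or if $m$
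begins with $B$ and ends with $A$. For such $m$ let $c_m(K)$ be the
coefficient of $m$ in the expansion of a word of $K$. Multiplication by
$1+A$ on the left or by $1+B$ on the right does not affect this
coefficient, so $c_m$ is a function on $\M_1$ by Lemma~\ref{lemma:word}.
Substituting $A=\rho(a)-1$ and $B=\rho(b)-1$ shows that $v=c_{BBA}$.

In this section only, we use a part of \cite[Theorem 3]{MS}: every element
of $\M_1$ is of the form $K(g)$, and $K(a^igb^j)=K(g)$ in $\M_1$ for all
integers $i,j$.

\begin{theorem}\label{thm:all}
The functions $c_m$, with $m$ admissible of degree at most $k$, form a
basis of the integer-valued invariants of order at most $k$ on $\M_1$, and
likewise of the real-valued ones. Taken over all degrees, they separate
the elements of $\M_1$.
\end{theorem}

\begin{proof}
If $\rho$ is replaced by the Magnus expansion, the factors in
(\ref{eq:product}) have no constant term. So $c_m$ has order at most
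$\deg m$.

Let $f$ have order at most $k$, and extend $g\mapsto f(K(g))$ linearly to
$\Z F$. For any monomial $m$ let $\hat m\in\Z F$ be the result of
substituting $a-1$ for $A$ and $b-1$ for $B$. For $g\in F$, the element
$\hat mg$ is, up to sign, the resolution of a knot with $\deg m$ double
points, one in each of the full twists given by the letters of $m$. Hence
$f(\hat mg)=0$ when $\deg m=k+1$. These elements $\hat mg$ span $I^{k+1}$,
where $I$ is the augmentation ideal, and $\Z F/I^{k+1}$ is spanned by the
$\hat m$ with $\deg m\leqslant k$. If $m$ begins with $A$ or ends with
$B$, then $f(\hat m)=0$, because $K(ag)=K(g)=K(gb)$. So $f$ is determined
by the values $f(\hat m)$ with $m$ admissible of degree at most $k$. The
Magnus expansion of $\hat m$ is $m$. It follows that
$f=\sum f(\hat m)\,c_m$, the sum being over these monomials, and that the
coefficients are unique.

Every element of $\M_1$ is $K(b^{p_1}a^{q_1}\cdots b^{p_n}a^{q_n})$ for
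some $n\geqslant 0$ and non-zero exponents. On this knot $c_{(BA)^l}$
vanishes for $l>n$ and equals $p_1q_1\cdots p_nq_n\neq0$ for $l=n$. This
determines $n$. Doubling one letter of $(BA)^n$ gives an admissible
monomial and multiplies the coefficient by $(e-1)/2$, where $e$ is the
corresponding exponent. So the exponents are determined as well.
\end{proof}

\begin{remark}
For $k\geqslant2$ there are thus $2^{k-2}$ independent invariants of order
$k$ on $\M_1$ modulo those of lower order. For $k=3$ they are $c_{BBA}$
and $c_{BAA}$, in agreement with the two chord diagrams found in
\cite{MS}.
\end{remark}

\end{document}
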